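\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\e}{\mathbf e}
\newcommand{\HH}{\mathfrak H}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
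\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[One prime is enough]{One prime is enough: chains of congruences between Hilbert eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $F\ne\Q$ be a totally real field and $p$ a prime with $[F(\zeta_p):F]>2$. We prove that any two eigenforms on a definite quaternion algebra over $F$, with trivial central character, with the same components at the discriminant and unramified elsewhere outside $p$, are joined by a chain of Galois conjugations and congruences modulo the single prime $p$. The conjugations are needed only in weights bounded in terms of $[F:\Q]$, independently of $p$ and of the level. Hence a lifting theorem at one prime carries a Galois-invariant property through the whole space. We also obtain a connected form of a question of Mazur and Ribet on representations modulo $pq$. The proof shows that a Galois-stable union of congruence classes has a trace formula of its own. This gives a Hilbert modular form in two variables, of weights $1/2$ and $3/2$, and a Rankin--Selberg integral of that form gives a zero--one law.
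\end{abstract}
\maketitle

\section{Introduction}
\subsection{The results}
The lifting theorem of \cite{Gem} applies to potentially modular representations of any regular weight and any type at $p$. It transports a property such as base change across a congruence modulo $p$, and Galois conjugation transports the same property for free. We determine how far these two moves reach when $p$ is never changed.

Let $F$ be a totally real field of degree $d\ge2$ and $D$ a totally definite quaternion algebra over $F$. Let $\Sigma$ be the set of finite places where $D$ ramifies, and $G$ the quotient of $D^\times$ by its centre. Fix an irreducible smooth representation $\tau$ of the compact group $G_\Sigma=\prod_{v\in\Sigma}G(F_v)$, a prime $p$ below no place of $\Sigma$, and an embedding of $\Qbar\subset\C$ in $\Qbar_p$.

Let $\cA=\cA(D,\tau)$ be the set of automorphic representations $\pi$ of $G$ such that $\pi_\Sigma$ is a Galois conjugate of $\tau$ and $\pi_v$ is unramified at every finite $v\notin\Sigma$ with $v\nmid p$. The weights $k_\kappa$, indexed by the embeddings $\kappa$ of $F$, are unrestricted, and so are the components above $p$. Apart from finitely many characters, the elements of $\cA$ correspond to Hilbert newforms with trivial central character. Two of them are \emph{congruent} if their eigenvalues for $T_v$ have the same image in $\overline{\mathbf F}_p$ for all $v\notin\Sigma$, $v\nmid p$.

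\begin{thm}\label{thm:main}
Assume that $[F(\zeta_p):F]>2$. Any two elements of $\cA$ are joined by a finite chain $\pi_0,\dots,\pi_N$ in $\cA$ in which each step is of one of two kinds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\pi_{i+1}$ is congruent to $\pi_i$;
\item $\pi_{i+1}$ is a Galois conjugate of $\pi_i$, and the weights of $\pi_i$ satisfy $\sum_\kappa k_\kappa\le26d+2$.
\end{enumerate}
\end{thm}

The local conditions disappear after a soluble extension. In the next statement, congruence refers to the eigenvalues at almost all places.

\begin{cor}\label{cor:sol}
Let $F$ be any totally real field, possibly $\Q$, with $[F(\zeta_p):F]>2$. Take two Hilbert newforms over $F$ with trivial central character, of any levels and any weights $\ge2$. Over some soluble totally real extension of $F$, their base changes are joined by a chain of newforms whose steps are Galois conjugations and congruences modulo $p$.
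\end{cor}

Mazur and Ribet asked when a mod $p$ and a mod $q$ representation come from one newform \cite[\S3]{KK}. We do not answer this, but we prove the corresponding connectedness statement.

\begin{cor}\label{cor:pq}
In the situation of Theorem~\ref{thm:main}, let $q\ne p$ be any prime. Form the bipartite graph whose vertices are the mod $p$ and the mod $q$ eigensystems of the elements of $\cA$. Join two vertices when they are the reductions of one element at two primes of its coefficient field. This graph is connected.
\end{cor}

When $\tau$ has a good dihedral component, every congruence in the chain is covered by \cite{Gem}, over every totally real extension at once.

\begin{cor}\label{cor:safe}
In the situation of Theorem~\ref{thm:main}, let $p\ge7$ and assume that some $\q\in\Sigma$ satisfies:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the parameter of $\tau_\q$ is induced from a character of the unramified quadratic extension of $F_\q$ whose order on inertia is a prime $t>5$, $t\neq p$;
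\item $\q$ splits in every quadratic extension of $F$ whose ramified finite places lie above $p$ or in $\Sigma\smallsetminus\{\q\}$.
\end{enumerate}
Let $L/F$ be a finite totally real extension. If one element of $\cA$ has a base change to $L$, then all do.
\end{cor}

\begin{rem}[On the hypotheses]
(a) The condition $[F(\zeta_p):F]>2$ holds if $p\ge5$ is unramified in $F$, and also if $p>2d+1$. It excludes elements of order $p$ in $G(F)$, since such an element would put $\zeta_p+\zeta_p^{-1}$ in $F$.

(b) Theorem~\ref{thm:main} has no hypothesis on residual images. Its proof uses no Galois representations.

(c) The condition $d\ge2$ enters through the normal subgroup theorem and the Koecher principle, in Lemma~\ref{lem:sep}.
\end{rem}

\subsection{The idea}
Suppose that $\cA=\cS_1\sqcup\cS_2$, with both parts non-empty and stable under the two moves. The indicator function of $\cS_i$ is a $p$-adic limit of Hecke operators. So the traces of a Hecke operator on $\cS_i$, for varying weight and level at $p$, are the moments of a $p$-adic measure. By Galois stability, the first few moments on each disc are rational integers of moderate size. A Diophantine argument then shows that the measure consists of finitely many atoms at points of $F$. Thus $\cS_i$ satisfies a formula of Eichler--Selberg type, with unknown numbers in place of the class numbers.

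We assemble these numbers into a function $\Phi_i(z,w)$ on a product of two copies of $\HH^d$, where $\HH$ is the upper half plane. It is modular for the diagonal action because it is built from eigenforms. It is periodic in $z$ alone because the atoms are rational. Together, these two facts make it modular in each variable separately.

The functions $\Phi_1$ and $\Phi_2$ involve disjoint sets of eigenforms, so they are orthogonal. Their constant terms in $w$ record the limiting distributions of the Hecke eigenvalues on $\cS_1$ and $\cS_2$. Orthogonality shows that the densities of these distributions have product zero, and modularity shows that they are analytic in each Hecke eigenvalue. Hence one density vanishes. This is impossible, because each congruence class contains a positive proportion of the forms of large weight.

\subsection{Antecedents}
Mazur proved that the spectrum of the Hecke algebra of weight two and prime level is connected \cite[II.10]{Maz}. Dieulefait and Pacetti \cite{DP} extended this to chains between Hilbert eigenforms, and conjectured that the chains can be chosen so that lifting theorems apply at every step. In these connectedness results the primes of congruence cannot be prescribed. Galois conjugation is used as a move in Dieulefait's chains over $\Q$ \cite{Die15}, which pass through many characteristics. Over five real quadratic fields, Dieulefait and Guill\'an-Rial \cite{DG} verify the required connectedness by computer in some explicit spaces. Good dihedral primes are due to Khare and Wintenberger \cite{KW}.

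Lemma~\ref{lem:atoms} is in the tradition of the rationality criterion of Borel and Dwork \cite{Dw}. The relation between Hecke traces, the theta function and a series of weight $3/2$ goes back to Cohen and Zagier \cite{Coh,Zag}. The integral operator in \eqref{eq:holo} is the holographic operator of Kobayashi and Pevzner \cite{KP}. For the distribution of Hecke eigenvalues in large weight see \cite{Ser}.

\subsection{Organization}
The inputs are listed in Section~\ref{sec:inputs}. The trace formula for a stable set is proved in Section~\ref{sec:trace}, and the forms in two variables are constructed in Section~\ref{sec:two}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the corollaries in Section~\ref{sec:cor}.

\subsection{Conventions}
We write $\A_f$ for the finite adeles of $F$, $\mathfrak d$ for its different and $q_v$ for the order of the residue field at $v$. Fix a maximal order $\cO_D$, and put $K=G_\Sigma\times\prod_{v\notin\Sigma}\PGL_2(\cO_v)$, with volume $1$ and $p$-component $K_p$.

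For $j\in\Z_{\ge0}^d$ let $V_j=\bigotimes_\kappa(\mathrm{Sym}^{2j_\kappa}\otimes\det^{-j_\kappa})$ and $|j|=\sum j_\kappa$. If $\pi_\infty=V_j$ we write $j=j(\pi)$; the weights are then $k_\kappa=2j_\kappa+2$. The bound in Theorem~\ref{thm:main} reads
\[
|j|\le J:=12d+1 .
\]
The notation $j\to\infty$ means that every $j_\kappa$ tends to infinity.

Put $u(g)=\mathrm{Trd}(g)^2/\mathrm{Nrd}(g)$. The character of $V_j$ is a polynomial $\chi_j(u)=\prod_\kappa\chi_{j_\kappa}(\kappa(u))$, where $\chi_m(4\cos^2\alpha)=\sin((2m+1)\alpha)/\sin\alpha$. The $\chi_m(4s)$ are the orthonormal polynomials for $\frac2\pi s^{-1/2}(1-s)^{1/2}\,ds$ on $[0,1]$. For a smooth function $P$ on $[0,4]^d$ we write $P=\sum_j\widehat P(j)\chi_j$.

Let $H=\Z[T_v:v\notin\Sigma]$ be the spherical Hecke algebra, and $H^p$ the subalgebra generated by the $T_v$ with $v\nmid p$. For an integral ideal $\n$ prime to $\Sigma$, $T_\n\in H$ is the usual operator. We call a non-zero $n\in\cO_F$ a \emph{denominator} of $h\in H$ if $n\operatorname{Ad}(g)$ preserves $\cO_D\otimes\widehat\Z$ for all $g$ in the support of $h$. Every non-zero element of $\n$ is a denominator of $T_\n$, and denominators multiply.

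\section{Results used}\label{sec:inputs}
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=3em]
\item \emph{Algebraic modular forms} \cite{Gro,JL}. The automorphic representations of $G$ have multiplicity one. Those of infinite dimension transfer injectively to cuspidal representations of $\PGL_2$; the others are quadratic or trivial characters. For $\sigma\in\mathrm{Gal}(\Qbar/\Q)$ there is an automorphic $\pi^\sigma$ with finite part $\pi_f^\sigma$ and with $j(\pi^\sigma)_{\sigma\kappa}=j(\pi)_\kappa$.

\item \emph{The trace formula.} Let $g_1,\dots,g_r$ represent $G(F)\backslash G(\A_f)/K$, and let $\Gamma_i$ be the finite group $G(F)\cap g_iKg_i^{-1}$. If $f\in C_c^\infty(G(\A_f))$ is invariant under conjugation by $K$ and $P$ is a polynomial, then
\[
\sum_\pi\widehat P(j(\pi))\tr\pi_f(f)=\sum_i\frac1{|\Gamma_i|}\sum_{\gamma\in G(F)}f(g_i^{-1}\gamma g_i)\,P(u(\gamma)).
\]

\item \emph{Plancherel measure} \cite{Ser}. View $H$ as an algebra of functions on $\Omega=\prod_{v\notin\Sigma}[-2,2]$ by $T_v=q_v^{1/2}\lambda_v$. Let $\nu$ be the product of the Sato--Tate measures. The functions $N\n^{-1/2}T_\n$ are products of Chebyshev polynomials and form an orthonormal basis of $L^2(\nu)$. The value of $h\in H$ at the identity of the group is $\int h\rho\,d\nu$, where
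\[
\rho=\prod_v\rho_v,\qquad\rho_v=\frac{1+q_v^{-1}}{(1+q_v^{-1})^2-\lambda_v^2/q_v}.
\]
We have $\sum\|\rho_v-1\|_2^2<\infty$. So the product converges in $L^2(\nu)$, and it is positive almost everywhere by Kakutani's theorem.

\item \emph{Hilbert modular groups} \cite{Mar,Fre}. Let $d\ge2$ and let $\Gamma\subset\SL_2(\cO_F)$ have finite index. Every infinite normal subgroup of $\Gamma$ has finite index. The holomorphic functions on $\HH^d$ which transform under $\Gamma$ with a given parallel weight in $\frac12\Z$, and a given multiplier of finite order, are regular at the cusps and form a space of finite dimension.

\item \emph{Reduction theory} \cite{Fre}. Let $\mathsf G\subset\PGL_2(F)$ be the subgroup of totally positive determinant and $\mathsf B$ its upper triangular subgroup. Let $X=\HH^d\times\PGL_2(\A_f)/K'$, with $K'$ open in $\PGL_2(\widehat\cO_F)$. Put $a(y)=\mathrm{diag}(y,1)$ and $Y(z)=\prod\operatorname{Im}z_\kappa$. If $g$ has Iwasawa decomposition $b\,a(y)k$ with $b$ unipotent, put $\eta(z,g)=Y(z)|y|$. This function is $\mathsf B$-invariant. Put $\hgt=\max_{\gamma\in\mathsf G}\eta\circ\gamma$.

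Finitely many Siegel domains at infinity, each with a fixed $g$, cover $\mathsf G\backslash X$. On them the $\operatorname{Im}z_\kappa$ are mutually comparable and bounded below, and $\eta\circ\gamma$ is bounded uniformly for $\gamma\notin\mathsf B$. The function $\hgt^{1/2}$ is integrable on $\mathsf G\backslash X$. For $\beta>1$ the truncated Eisenstein series $\sum_{\mathsf B\backslash\mathsf G}(\eta^\beta1_{\eta\le1})\circ\gamma$ is bounded.

\item \emph{Lifting} \cite[Theorem 9.1]{Gem}. Let $L$ be totally real and $p\ge7$. Let $r$ be a finitely ramified two-dimensional $p$-adic representation of $G_L$ which is potentially modular, and potentially semistable with distinct Hodge--Tate weights above $p$. If $\bar r$ is modular, and $\bar r|_{G_{L(\zeta_p)}}$ is absolutely irreducible with non-dihedral projective image, then $r$ is modular. The restriction to $G_L$ of the representation of a Hilbert newform of weights $\ge2$ is potentially semistable with distinct weights by \cite{Ski}, and potentially modular by \cite[Theorem 5.4.1]{BLGGT}. These results serve only for Corollary~\ref{cor:safe}.
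\end{enumerate}

\section{The trace formula of a closed set}\label{sec:trace}
From now on $[F(\zeta_p):F]>2$, so the groups $\Gamma_i$ have order prime to $p$. Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$.

\begin{defn}
A subset $\cS\subset\cA$ is \emph{closed} if it is a union of congruence classes and contains the conjugates of each of its elements $\pi$ with $|j(\pi)|\le J$. For a conjugate $\tau'$ of $\tau$, let $\cS_j(\tau')$ be the set of $\pi\in\cS$ which are unramified above $p$ and have $j(\pi)=j$ and $\pi_\Sigma=\tau'$.
\end{defn}

The complement of a closed set is closed. Theorem~\ref{thm:main} says that the only closed sets are $\emptyset$ and $\cA$. Note that $|\cA_j(\tau')|\ll\dim V_j$.

\begin{lem}\label{lem:pos}
There are finitely many congruence classes in $\cA$. If $\cS$ is one of them, then $\sum_{\tau'}|\cS_j(\tau')|\gg\dim V_j$ as $j\to\infty$.
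\end{lem}
\begin{proof}
Let $\Lambda$ be a stable lattice in a representation of $G_\Sigma$ over $\Q$ whose constituents over $\Qbar$ are the conjugates of $\tau$. Let $V$ be a finite $\cO$-module with a continuous action of $K_p$. The forms of level $K$ with values in $\Lambda\otimes V$ make up the $H^p$-module $S(V)=\bigoplus_i(\Lambda\otimes V)^{\Gamma_i}$, and $S$ is an exact functor.

Every $\pi\in\cA$ occurs in some $S(V)$. So its residual eigensystem occurs in $S(\omega)$ for some irreducible mod $p$ representation $\omega$ of $K_p$. Such an $\omega$ factors through the finite group $\overline K=\prod_{v\mid p}\PGL_2(\mathbf F_{q_v})$. This proves finiteness.

By exactness, the part of $S(V_j)$ belonging to this eigensystem has rank at least the multiplicity of $\omega$ in the reduction of $V_j$. At a $p$-regular element $g\ne1$ of $\overline K$ the Brauer character of $V_j$ is $o(\dim V_j)$, because one of its factors is bounded. By the orthogonality relations the multiplicity is therefore asymptotic to $(\dim P_\omega/|\overline K|)\dim V_j$, where $P_\omega$ is the projective cover of $\omega$. Finally, each $\pi$ contributes at most $\operatorname{rank}\Lambda$ to the rank of $S(V_j)$.
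\end{proof}

A \emph{disc of level $m$} is a coset of $p^m\Z_p^d$ in $\Z_p^d$. Its \emph{children} are the discs of level $m+1$ that it contains.

\begin{lem}\label{lem:atoms}
Let $\mu$ be an $\cO$-valued measure on $\Z_p^d$ and $C$ a constant. Assume that for every $m$, every disc $U$ of level $m$ and every monomial $x^a$ of degree at most $J$, the integral $\int_Ux^a\,d\mu$ is a rational integer of absolute value at most $Cp^{3dm}$. Then $\mu$ is a finite $\Z$-linear combination of Dirac masses at points of $\Q^d$.
\end{lem}
\begin{proof}
Let $L_U$ be the functional $P\mapsto\int_UP\,d\mu$ on the polynomials of degree at most $J$. Let $U=c+p^m\Z_p^d$ with $m\ge1$. The pigeonhole principle gives integers $r_i\ne0$ and $s_i$, of absolute value at most $p^{m/2}$, such that $\ell_i=r_ix_i-s_i$ is divisible by $p^m$ on $U$. Put $\xi_U=(s_i/r_i)_i$. Then
\begin{equation}\label{eq:near}
|\xi_U-c|_p\le p^{-m/2}.
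\end{equation}

Let $U'$ be $U$ or a child of $U$, and let $6d<|a|\le J$. The integer $L_{U'}(\ell^a)$ is divisible by $p^{m|a|}$ and is $O(p^{3dm+m|a|/2})$. So it vanishes once $m\ge m_0$, where $m_0$ depends only on $C$, $d$ and $p$. Assume $m\ge m_0$. Then $L_{U'}$ is a linear combination of derivatives of order at most $6d$ at the point $\xi_U$.

A non-zero functional cannot have this form at two different points $\xi$ and $\xi'$. To see this, take an affine function $\ell$ with $\ell(\xi')=0\ne\ell(\xi)$. The polynomials $\ell^{6d+1}Q$ with $\deg Q\le6d$ have degree at most $J$. Their jets of order $6d$ vanish at $\xi'$ and are arbitrary at $\xi$.

It follows that $\xi_{U'}=\xi_U$ for every child $U'$ with $L_{U'}\ne0$. By additivity, such a $U'$ begins an infinite descending sequence of discs with non-zero functionals. The point $\xi$ is constant along the sequence, so by \eqref{eq:near} the discs shrink to $\xi_U$. In particular $\xi_U\in U'$.

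Hence every disc $U$ of level at least $m_0$ has at most one child with non-zero functional. When there is one, it contains $\xi_U$, and it has the same point and the same functional as $U$. Therefore $\mu|_U=\mu(U)\delta_{\xi_U}$ for each of the finitely many discs of level $m_0$.
\end{proof}

\begin{prop}\label{prop:trace}
Let $\cS$ be closed, let $\tau'$ be a conjugate of $\tau$, and let $h\in H$ have denominator $n$. There are unique numbers $c_h(u)$ such that, for all $j$,
\begin{equation}\label{eq:trace}
\sum_{\pi\in\cS_j(\tau')}h(\pi)=\sum_uc_h(u)\chi_j(u).
\end{equation}
Here $u$ runs over the finitely many elements of $n^{-1}\mathfrak d^{-1}$ with all conjugates in $[0,4]$. Replacing $\tau'$ by $\tau'^{\,\sigma}$ replaces $c_h(u)$ by $\sigma(c_h(u))$.
\end{prop}
\begin{proof}
Let $E$ be the field of values of the character of $\tau$, and let $b\in\cO_E$. The class function $z_b=\Tr_{E/\Q}(b\,\overline{\tr\tau})$ on $G_\Sigma$ takes values in $\Z$. Its trace is $\sigma(b)$ on $\tau^\sigma$ and is zero on the other irreducible representations.

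Choose a $\Z$-basis $n_1,\dots,n_d$ of $n\cO_F$, and use $x_i=\Tr_{F/\Q}(n_iu)$ as coordinates on $F$ and on $F\otimes\Q_p$. Then $\Z^d$ corresponds to $n^{-1}\mathfrak d^{-1}$. For a disc $U$ put
\[
f_U(g)=z_b(g_\Sigma)\,h(g^\Sigma)\,1_U(u(g_p)).
\]

\emph{The measure.} By Lemma~\ref{lem:pos} there is an $\epsilon\in H^p\otimes\cO$ whose eigenvalues reduce to $1$ on $\cS$ and to $0$ on $\cA\smallsetminus\cS$. The eigenvalues of $\epsilon^{p^N}$ converge $p$-adically to the indicator function of $\cS$. Put
\[
\mu_N=\sum_i\frac1{|\Gamma_i|}\sum_{\gamma\in G(F)}(z_b\otimes h\epsilon^{p^N})(g_i^{-1}\gamma g_i)\,\delta_{u(\gamma)}.
\]
These measures are $\cO$-valued. They are supported on $\Z_p^d$, because $\epsilon$ has no component above $p$. By compactness a subsequence converges weakly to an $\cO$-valued measure $\mu$. Passing to the limit in (I2) gives, for every polynomial $P$,
\begin{equation}\label{eq:mom}
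\int_UP\,d\mu=\sum_{\pi\in\cS}\widehat P(j(\pi))\tr\pi_f(f_U).
\end{equation}
The right side is a finite sum of algebraic numbers.

\emph{Size.} If $U$ has level $m$, then $f_U$ is bi-invariant under a group of fixed level outside $p$ and of principal level $p^{m+O(1)}$ at $p$. This group has index $O(p^{3dm})$ in $K$, and $\|f_U\|_1$ is bounded. So \eqref{eq:mom} is $O(p^{3dm})$ for monomials of degree at most $J$.

\emph{Integrality.} The representation $V_j$ is contained in $\bigotimes_\kappa(D\otimes_\kappa\Qbar)^{\otimes j_\kappa}$, on which $G$ acts by conjugation. The order $\cO_D$ defines an integral structure on the forms with values in this space. For a double coset in the support of $h$, the associated operator preserves this structure after multiplication by $\prod_\kappa\kappa(n)^{j_\kappa}$.

The index in $K_p$ of a principal congruence subgroup of positive level is $|\overline K|$ times a power of $p$. Hence
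\[
|\overline K|\prod_\kappa\kappa(n)^{j(\pi)_\kappa}\,\tr\pi_f(f_U)\in\Zbar[1/p].
\]
Any $P\in\Z[x]$ is a $\Zbar$-linear combination of the monomials $\prod_\kappa\kappa(nu)^{a_\kappa}$, and $\prod_\kappa\kappa(u)^{a_\kappa}$ is a $\Z$-linear combination of the $\chi_j$ with $j\le a$. So $|\overline K|\int_UP\,d\mu$ lies in $\Zbar[1/p]$. It also lies in $\cO$. It is therefore an integer whenever it is rational.

\emph{Rationality.} Let $P\in\Z[x]$ have degree at most $J$. Only representations with $|j(\pi)|\le J$ occur in \eqref{eq:mom}. Since $P$ and $f_U$ are rational, $\sigma$ carries the term of $\pi$ to the term of $\pi^\sigma$. Since $\cS$ is closed, the sum is rational.

\emph{The atoms.} Lemma~\ref{lem:atoms} now applies to $|\overline K|\mu$. So $\mu$ has finitely many atoms, all in $F$ and of rational mass. Consequently $|\overline K|\int P\,d\mu$ is rational, hence an integer, for $P\in\Z[x]$ of any degree. Take $P=Qx_i^N$, where $Q$ vanishes at all atoms except a chosen one, and let $N$ grow. This shows that each atom lies in $\Z^d$.

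Now take $U=\Z_p^d$ and $P=\chi_j$ in \eqref{eq:mom}. Then $f_U=z_b\otimes h$, so only representations unramified above $p$ occur. The $\chi_j$ span the polynomials, so this identity determines the masses. In particular the mass at $u$ is an additive $\Q$-valued function of $b$, and equals $\Tr_{E/\Q}(b\,c(u))$ for some $c(u)\in E$. The linear independence of the embeddings of $E$ gives \eqref{eq:trace} for $\tau^\sigma$, with coefficients $\sigma(c(u))$.

Finally, the left side of \eqref{eq:trace} is $O(\dim V_j)$. So the functional $P\mapsto\sum_uc_h(u)P(u)$ is bounded by a $C^r$-norm on $[0,4]^d$, for some $r$. Approximating by polynomials a bump function supported outside this cube shows that no atom lies outside it.
\end{proof}

\begin{cor}\label{cor:dens}
Let $\cS$ be closed and non-empty, and put $M=\dim\tau\sum_i|\Gamma_i|^{-1}$. There is a measurable function $\varphi\colon\Omega\to[0,1]$, not almost everywhere zero, such that for $\tau'=\tau$ and all $h\in H$,
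\[
c_h(4)=\lim_{j\to\infty}\frac1{\dim V_j}\sum_{\pi\in\cS_j(\tau)}h(\pi)=M\int_\Omega h\varphi\rho\,d\nu .
\]
For $\cS=\cA$ one has $\varphi=1$.
\end{cor}
\begin{proof}
We have $\chi_j(4)=\dim V_j$. If $u\ne4$, then no conjugate of $u$ equals $4$, so $\chi_j(u)$ is bounded. This gives the first equality.

For $\cS=\cA$, the same argument applied to (I2) leaves only the term $\gamma=1$, and the limit is $M\int h\rho\,d\nu$ by (I3). For general $\cS$ the limit is a positive measure dominated by this one, which gives $\varphi$.

By Lemma~\ref{lem:pos}, $c_1(4)\ne0$ for some conjugate of $\tau$. By the last assertion of Proposition~\ref{prop:trace}, the same then holds for $\tau$.
\end{proof}

\section{Modular forms in two variables}\label{sec:two}
Let $\cS$ be closed. Fix $v_0\notin\Sigma$ and put $h_0=T_{v_0}^2-(q_{v_0}+1)^2$. This operator kills the characters in $\cA$ that are unramified above $p$, and it has no zero on $\Omega$. We write $\e(z)=\exp(2\pi i\sum z_\kappa)$. Products and powers of vectors are taken coordinate by coordinate, and a vector raised to a multi-index stands for the product over $\kappa$.

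\subsection{The construction}
Fix a non-zero function $W_\Sigma$ in the Whittaker model of the transfer of $\tau$. For $\pi\in\cA_j(\tau)$ of infinite dimension, let $W_\pi$ be the product of $W_\Sigma$ and the spherical Whittaker functions of $\pi$ outside $\Sigma$. We normalize the latter product so that its value at $a(y)$ is $T_\n(\pi)/N\n$ when the part $\n$ of $y\mathfrak d$ outside $\Sigma$ is integral; the value is zero otherwise. All the $W_\pi$ are invariant under one open subgroup $K'$. The series
\[
f_\pi(z,g)=\sum_{n\in F,\ n\gg0}N(n)\,n^jW_\pi(a(n)g)\,\e(nz)
\]
is a holomorphic cusp form on $X$ of weight $2j+2$, belonging to the transfer of $\pi$.

For fixed $g$, the function $\pi\mapsto W_\pi(g)$ is a constant multiple of some $T_\n$. So Proposition~\ref{prop:trace} gives
\begin{equation}\label{eq:cg}
\sum_{\pi\in\cS_j(\tau)}h_0(\pi)W_\pi(g)=\sum_uc(g,u)\chi_j(u).
\end{equation}
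Keep $g$ fixed. If $W_\pi(a(n)g)\ne0$, then $n$ lies in a fixed lattice, and the operator $h_0T_\n$ that occurs has a fixed multiple of $n$ as a denominator. Hence
\begin{equation}\label{eq:lat}
c(a(n)g,u)=0\quad\text{unless $n$ and $nu$ lie in a lattice of $F$ depending only on $g$.}
\end{equation}
For $z,w\in\HH^d$ define
\[
\Phi(z,w,g)=\sum_{n\gg0}N(n)\sum_uc(a(n)g,u)\,E_n(u),\qquad E_n(u)=\e\Bigl(n\,\frac{uz+(4-u)w}4\Bigr).
\]

For a real matrix $\gamma$ of positive determinant with lower row $(c_1,c_2)$, put $\jmath(\gamma,z)=(c_1z+c_2)/\sqrt{\det\gamma}$. Define
\[
\jmath(\gamma;z,w)=\prod_\kappa\jmath(\gamma_\kappa,z_\kappa)^{1/2}\jmath(\gamma_\kappa,w_\kappa)^{3/2},
\]
using the same branch of the square root at $z_\kappa$ and at $w_\kappa$. The result does not depend on the branch.

\begin{lem}\label{lem:diag}
The function $\Phi$ is holomorphic in $(z,w)$, and
\[
\Phi(\gamma z,\gamma w,\gamma g)=\jmath(\gamma;z,w)\Phi(z,w,g)\qquad(\gamma\in\mathsf G).
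\]
For fixed $z_0,w_0$, the function $(g_\infty,g)\mapsto\jmath(g_\infty;z_0,w_0)^{-1}\Phi(g_\infty z_0,g_\infty w_0,g)$ is bounded. In $L^2(\mathsf G\backslash(\PSL_2(\R)^d\times\PGL_2(\A_f)))$ it lies in the closed span of the transfers of the elements of $\cS$.
\end{lem}
\begin{proof}
Expand $E_n=\sum_j\widehat E_n(j)\chi_j$. For every $r$ there is an $r'$ with
\[
|\widehat E_n(j)|\ll\prod_\kappa(1+j_\kappa)^{-r}\bigl(1+\kappa(n)|z_\kappa-w_\kappa|\bigr)^{r'}e^{-2\pi\kappa(n)\min(\operatorname{Im}z_\kappa,\operatorname{Im}w_\kappa)}.
\]
At $a(n)g$ the left side of \eqref{eq:cg} is $O((\Tr n)^{O(1)}\dim V_j)$. So the resulting double series in $n$ and $j$ converges absolutely and locally uniformly.

Suppose that $(z,w)=(g_\infty z_0,g_\infty w_0)$ with $g_\infty i$ in a Siegel domain. Then $\operatorname{Im}z_\kappa$ and $\operatorname{Im}w_\kappa$ are comparable to $\operatorname{Im}(g_\infty i)_\kappa$, and $|z_\kappa-w_\kappa|$ is at most a constant times it. So the series of absolute values is uniformly bounded there.

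By Rodrigues' formula, $\chi_m(4s)s^{-1/2}(1-s)^{1/2}$ is a constant multiple of the $m$-th derivative of $s^{m-1/2}(1-s)^{m+1/2}$. Integrate by parts in $\widehat E_n(j)$ and sum over $n$. With $F_j=\sum_{\pi\in\cS_j(\tau)}h_0(\pi)f_\pi$ and suitable constants $\alpha_j$, this gives
\begin{equation}\label{eq:holo}
\Phi(z,w,g)=\sum_j\alpha_j(z-w)^j\int_{[0,1]^d}F_j(sz+(1-s)w,g)\,s^{j-1/2}(1-s)^{j+1/2}\,ds .
\end{equation}

In one variable, the operator applied to $F_j$ is
\[
(z-w)^{-j-1}\int_w^zF_j(\xi)(\xi-w)^{j-1/2}(z-\xi)^{j+1/2}\,d\xi .
\]
Substitute $\gamma z,\gamma w,\gamma\xi$ and use $\gamma\xi-\gamma\xi'=(\xi-\xi')/(\jmath(\gamma,\xi)\jmath(\gamma,\xi'))$. The change of path is harmless by Cauchy's theorem. The factor $\jmath(\gamma,\xi)$ appears with exponent
\[
(2j+2)-(j-\tfrac12)-(j+\tfrac12)-2=0,
\]
and the factors $\jmath(\gamma,z)$ and $\jmath(\gamma,w)$ appear with exponents $1/2$ and $3/2$. This proves the transformation law.

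Apply the same calculation with $g_\infty$ in place of $\gamma$. It shows that the $j$-th term of \eqref{eq:holo}, as a function on the group, is an integral over a compact set of right translates of the automorphic form attached to $F_j$. The series converges boundedly on a space of finite volume, hence in $L^2$.
\end{proof}

\subsection{Separation of the variables}
The constant term of $\Phi$ in $w$ comes from $u=4$. It is
\[
A(z,g)=\sum_{n\gg0}N(n)\,c(a(n)g,4)\,\e(nz).
\]

\begin{lem}\label{lem:sep}
For fixed $g$, the function $\Phi(z,w,g)$ is a finite sum of products $\vartheta(z)\psi(w)$. Here $\vartheta$ and $\psi$ are Hilbert modular forms of parallel weights $1/2$ and $3/2$ for a subgroup of finite index in $\SL_2(\cO_F)$. Consequently, for all $z$, all $w$ in a Siegel domain and every $r$,
\begin{align*}
|A(z,g)|^2\,Y(z)^{1/2}&\ll\hgt(z,g)^{1/2},\\
|\Phi(z,w,g)-A(z,g)|^2\,Y(z)^{1/2}&\ll_r\hgt(z,g)^{1/2}\,Y(w)^{-r}.
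\end{align*}
\end{lem}
\begin{proof}
Let $\Gamma\subset\SL_2(\cO_F)$ be a congruence subgroup fixing $gK'$. Let $\widetilde\Gamma$ be its double cover, consisting of the $\gamma\in\Gamma$ together with a holomorphic square root of $\prod_\kappa\jmath(\gamma_\kappa,z_\kappa)$. The group $\widetilde\Gamma\times\widetilde\Gamma$ acts on functions of $(z,w)$ with weights $1/2$ and $3/2$. By Lemma~\ref{lem:diag} the diagonal fixes $\Phi$.

Hence the group $\Delta$ of those $\gamma$ for which $(\gamma,1)$ fixes $\Phi$ is normal in $\widetilde\Gamma$. By \eqref{eq:lat} it contains a lattice of translations. So it has finite index, by (I4). Multiplying by diagonal elements, we see that $\Delta\times\Delta$ fixes $\Phi$. The spaces of forms of weights $1/2$ and $3/2$ for $\Delta$ have finite dimension, and the first assertion follows.

The function $|\vartheta|^2Y^{1/2}$ is $\Delta$-invariant, and $\vartheta$ is regular at every cusp. So this function is $O(\hgt^{1/2})$. Each $\psi$ differs from its constant term by a function that decays exponentially on the Siegel domain. This gives the two bounds.
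\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Suppose that $\cA$ is the disjoint union of non-empty closed sets $\cS_1$ and $\cS_2$. Let $\varphi_i$, $\Phi_i$ and $A_i$ be the objects attached to $\cS_i$. Then $\varphi_1+\varphi_2=1$ almost everywhere. Put
\[
f_i=h_0\varphi_i\rho\in L^2(\nu),\qquad \widehat f_i(\n)=N\n^{-1/2}\int f_iT_\n\,d\nu .
\]

\subsection*{The constant terms}
The function $A_i\overline{A_l}\,Y^2$ on $X$ is $\mathsf B$-invariant. Put
\[
R_{il}(\beta)=\int_{\mathsf B\backslash X}A_i\overline{A_l}\,Y^2\eta^\beta .
\]
We claim that this converges absolutely for $\beta>-1/2$.

Where $\eta\ge1$ the $A_i$ decay exponentially, since they have no term with $n=0$. For the rest, note that $\mathsf B$ has finitely many orbits on $\PGL_2(\A_f)/K'$. So Lemma~\ref{lem:sep} gives $|A_i|^2Y^2\ll\eta^{3/2}\hgt^{1/2}$ on all of $X$. The integral over $\eta\le1$ is therefore at most a constant times
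\[
\int_{\mathsf G\backslash X}\hgt^{1/2}\sum_{\gamma\in\mathsf B\backslash\mathsf G}(\eta^{3/2+\beta}1_{\eta\le1})\circ\gamma ,
\]
which is finite by (I5). This proves the claim.

Now integrate over the unipotent subgroup and unfold the sum over $n$. Up to a positive constant, $R_{il}(\beta)$ becomes
\[
\int_{\PGL_2(\widehat\cO_F)}\int_{\A_f^\times}c_i(a(y)k,4)\,\overline{c_l(a(y)k,4)}\,|y|^{\beta-1}\,d^\times y\,dk .
\]
By Corollary~\ref{cor:dens}, $c_i(a(y)k,4)=M\,W_\Sigma(a(y_\Sigma)k_\Sigma)\,N\n^{-1/2}\widehat f_i(\n)$, where $\n$ is the part of $y\mathfrak d$ outside $\Sigma$. Hence
\begin{equation}\label{eq:R}
R_{il}(\beta)=C(\beta)\sum_\n\widehat f_i(\n)\widehat f_l(\n)\,N\n^{-\beta},\qquad C(\beta)>0 .
\end{equation}
Taking $i=l$ and $\beta=-1/4$ gives
\begin{equation}\label{eq:decay}
\sum_\n\widehat f_i(\n)^2\,N\n^{1/4}<\infty .
\end{equation}

\subsection*{Orthogonality}
Put
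\[
Q=\Phi_1\overline{\Phi_2}\,Y(z)^{1/2}Y(w)^{3/2},\qquad \mathcal K(z,w)=\prod_\kappa\frac{\operatorname{Im}z_\kappa\operatorname{Im}w_\kappa}{|z_\kappa-\overline{w}_\kappa|^2}.
\]
Both are invariant under $\mathsf G$. Let $I(s)$ be the integral of $Q\mathcal K^s$ over the triples $(z,w,g)$ modulo $\mathsf G$. For $s>\alpha\ge1$, a direct integration gives
\begin{equation}\label{eq:selberg}
\int_{\HH^d}Y(w)^\alpha\mathcal K(z,w)^s\,dw=C_\alpha(s)Y(z)^\alpha,
\end{equation}
where $dw$ is the invariant measure and
\[
C_\alpha(s)=\bigl(B(\tfrac12,s-\tfrac12)\,B(\alpha+s-1,s-\alpha)\bigr)^d .
\]
The same formula holds for $\alpha=0$ and $s>1$. As $s$ decreases to $3/2$, the factor $C_{3/2}(s)$ tends to infinity, while $C_0(s)$ and $C_{5/4}(s)$ stay bounded.

Take a large $T$ and put
\[
Q'=\sum_{\gamma\in\mathsf B\backslash\mathsf G}\Bigl(A_1(z,g)\overline{A_2(z,g)}\,Y(z)^{1/2}Y(w)^{3/2}\,1_{\eta(w,g)>T}\Bigr)\circ\gamma .
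\]
When $(w,g)$ lies in one of the Siegel domains of (I5), only $\gamma=1$ can contribute. Lemma~\ref{lem:sep} then gives $|Q-Q'|\ll\hgt(z,g)^{1/2}$. Both sides are $\mathsf G$-invariant, so the bound holds everywhere. Integrating first in $w$, we find that the integral of $|Q-Q'|\mathcal K^s$ is $O(C_0(s))$.

The integral of $Q'\mathcal K^s$ unfolds to
\[
\int_{\mathsf B\backslash X}A_1\overline{A_2}\,Y(z)^{1/2}\int_{\eta(w,g)>T}Y(w)^{3/2}\mathcal K(z,w)^s\,dw .
\]
Without the condition on $\eta(w,g)$, this would equal $C_{3/2}(s)R_{12}(0)$, by \eqref{eq:selberg}. On the region $\eta(w,g)\le T$ we have
\[
Y(w)^{3/2}\le\bigl(T\,Y(z)/\eta(z,g)\bigr)^{1/4}\,Y(w)^{5/4}.
\]
So that region contributes at most $T^{1/4}C_{5/4}(s)\bigl(R_{11}(-\frac14)R_{22}(-\frac14)\bigr)^{1/2}$. We conclude that $I(s)$ converges absolutely for $s>3/2$, and that
\[
I(s)=C_{3/2}(s)R_{12}(0)+O(1)\qquad\text{as }s\downarrow3/2 .
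\]

On the other hand, $\mathcal K$ is constant on each orbit of $\PSL_2(\R)^d$ in $\HH^d\times\HH^d$. The integral of $Q$ over such an orbit and over $g$, modulo $\mathsf G$, is the inner product of the two functions that Lemma~\ref{lem:diag} attaches to $\cS_1$ and $\cS_2$. It vanishes, since these sets are disjoint. By Fubini's theorem $I(s)=0$. Therefore $R_{12}(0)=0$.

By \eqref{eq:R} and Parseval's identity, this says that $\int f_1f_2\,d\nu=0$. The integrand $h_0^2\varphi_1\varphi_2\rho^2$ is non-negative, so
\begin{equation}\label{eq:disj}
f_1f_2=0\quad\text{almost everywhere.}
\end{equation}

\subsection*{Conclusion}
Fix $v\notin\Sigma$, and write a point of $\Omega$ as $(\lambda_v,\lambda')$. Expand $f_i=\sum_mf_{i,m}(\lambda')U_m(\lambda_v)$ in the orthonormal Chebyshev polynomials. By \eqref{eq:decay}, the sum $\sum_m|f_{i,m}(\lambda')|^2q_v^{m/4}$ is finite for almost every $\lambda'$. For such $\lambda'$ the coefficients decay exponentially, so $f_i(\cdot,\lambda')$ agrees almost everywhere with an analytic function on $[-2,2]$.

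By \eqref{eq:disj}, for almost every $\lambda'$ one of the two analytic functions is identically zero. Since $h_0\rho\ne0$ almost everywhere, $\varphi_1(\cdot,\lambda')$ is then almost everywhere $0$ or almost everywhere $1$.

Thus, up to a null set, $\varphi_1$ takes only the values $0$ and $1$ and does not depend on $\lambda_v$. This holds for every $v$, so $\varphi_1$ is almost everywhere constant, by Kolmogorov's zero--one law. Then $\varphi_1$ or $\varphi_2$ vanishes almost everywhere, contrary to Corollary~\ref{cor:dens}. \qed

\section{Proof of the corollaries}\label{sec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:sol}]
By \cite[Lemma 4.1.2]{CHT}, a soluble totally real extension can be chosen with prescribed completions at finitely many places and linearly disjoint from $F(\zeta_p)$. Choose one over which each of the two forms is, at every place outside $p$, either unramified or the untwisted Steinberg representation. Follow it by a totally real quadratic extension, again disjoint from the cyclotomic field, in which the Steinberg places split.

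The degree over $\Q$ is now even, and each form has an even number of Steinberg places outside $p$. So the two base changes come from sets $\cA(D_1,1)$ and $\cA(D_2,1)$. Each of these sets contains the trivial representation, whose eigenvalues are $q_v+1$. Theorem~\ref{thm:main} joins each base change to it, and we concatenate the two chains.

The characters occurring in the chain are fixed by conjugation. By Lemma~\ref{lem:pos}, each of them can be replaced by a congruent cusp form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pq}]
The mod $p$ eigensystems of $\pi$ and $\pi^\sigma$ are both adjacent to the mod $q$ eigensystem of $\pi$. By Theorem~\ref{thm:main}, all the mod $p$ vertices therefore lie in one component. Every mod $q$ vertex is adjacent to one of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:safe}]
Let $\pi\in\cA$, and let $\bar r$ be its mod $p$ Galois representation. By (1) and local-global compatibility, inertia at $\q$ acts through two mutually inverse characters of order $t$, which Frobenius exchanges. So $\bar r|_{G_{F_\q}}$ is absolutely irreducible, and the projective image of $\bar r$ has an element of order $t>5$.

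Suppose that $\bar r$ were induced from a quadratic extension. That extension would be unramified at the finite places outside $p$ and $\Sigma$. It would also be unramified at $\q$, where the image of inertia has odd order. By (2), $\q$ would split in it, contradicting the irreducibility at $\q$. By Dickson's classification the projective image is therefore $\PSL_2(\mathbf F)$ or $\PGL_2(\mathbf F)$, for a finite field $\mathbf F$ of characteristic $p$.

Let $L'$ be the Galois closure of $L/F$. It is totally real, so the projective image of $G_{L'}$ is a normal subgroup containing the non-trivial image of a complex conjugation. It thus contains the perfect group $\PSL_2(\mathbf F)$, and so does the projective image of $G_{L(\zeta_p)}$.

By (I6), the existence of a base change to $L$ passes across every congruence in $\cA$. It also passes to Galois conjugates. Theorem~\ref{thm:main} completes the proof.
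\end{proof}

\section{Remarks}
\begin{rem}[Relation with \cite{Gem}]
A chain given by Theorem~\ref{thm:main} may involve weights other than two and very ramified types at $p$. This is why a lifting theorem with no restriction on the weight or the type at $p$ is the natural companion to it. The prime $p$ can then be chosen in advance, and no lifting theorem in characteristic $2$, $3$ or $5$ is needed.
\end{rem}

\begin{rem}[What is not covered]
The proof bounds the weights at which conjugation is used, but not the conductor at $p$. It gives no bound on the length of the chain beyond the number of congruence classes. In particular it does not decide whether the graph of Corollary~\ref{cor:pq} is complete. The field $\Q$, and principal series components ramified outside $p$, are reached only after the soluble extension of Corollary~\ref{cor:sol}.
\end{rem}

\end{document}
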